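\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\tW}{\widetilde{\Omega}}

\begin{document}

\title{Counting cycles in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994 Knor studied how few cycles a $k$-connected graph on $n$ vertices can have, and gave estimates for some special subclasses.
For $k=3$ the minimum has order $n^2$. To our knowledge, even its exponent has remained unknown for every $k\geq 4$.

We solve this problem for all $k\geq 5$ and all large $n$: the unique $k$-connected graph with the fewest cycles is $K_{k,n-k}$, so the minimum is $(1+o(1))(k-1)!\,n^k/2$.
We also show that the wheel is the unique extremal graph for $k=3$ and large $n$, and that for $k=4$ the minimum is $n^4$ up to a polylogarithmic factor.
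The proof builds on the method of Ma and Yang for counting cycles by ear-decompositions.
\end{abstract}

\section{Introduction}
Our graphs are finite and simple. We write $c(G)$ for the number of cycles in a graph $G$, and for connected $G$ we put
$$t(G)=|E(G)|-|V(G)|+1.$$
High connectivity does not force exponentially many cycles, as $K_{k,n-k}$ has only $O(n^k)$ of them.
This leads to the following problem, which was studied by Knor \cite{K} in 1994.

\begin{prob}\label{prob:main}
Determine $c_k(n)$, the minimum number of cycles in a $k$-connected graph on $n$ vertices.
\end{prob}

\noindent Trees and cycles show that $c_1(n)=0$ and $c_2(n)=1$, so let $k\geq 3$.
Knor gave estimates in three special subclasses of the $k$-connected graphs.
Clark and Entringer \cite{CE} considered the analogous minimum when $t(G)$ is prescribed and the connectivity is small.
Aldred and Thomassen \cite{AT} proved a conjecture of Barefoot, Clark and Entringer \cite{BCE} that 3-connected cubic graphs have superpolynomially many cycles.
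More recently, Ma and Yang \cite{MY} showed that a 3-connected graph has $\Omega(t(G)^2)$ even cycles, and also $\Omega(t(G)^2)$ odd cycles if it is not bipartite.
Together with the wheel, this gives $c_3(n)=\Theta(n^2)$.
For fixed $k\geq 4$ we know of no earlier lower bound on $c_k(n)$ that is better than quadratic.

Our main result answers Problem \ref{prob:main} for all $k\geq 5$ and large $n$.

\begin{thm}\label{thm:main}
Let $k\geq 5$ and let $n$ be sufficiently large. Every $k$-connected graph $G$ on $n$ vertices satisfies
$$c(G)\geq c(K_{k,n-k})=\sum_{j=2}^k\binom kj\binom{n-k}{j}\frac{j!\,(j-1)!}{2},$$
with equality only for $G=K_{k,n-k}$. In particular, $c_k(n)=(1+o(1))\frac{(k-1)!}{2}n^k$.
\end{thm}

\noindent The hypothesis $k\geq 5$ is needed. Joining $k-2$ new vertices to all vertices of a cycle gives a $k$-connected graph with $\Theta(n^{2k-4})$ cycles, and for $k\in\{3,4\}$ it has fewer cycles than $K_{k,n-k}$.
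For these two values we prove the following. Note that a polylogarithmic gap remains when $k=4$.

\begin{thm}\label{thm:small}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(a)] $c_3(n)=n^2-3n+3$, and the wheel is the only extremal graph.
\item[(b)] $n^4/(\log n)^{O(1)}\leq c_4(n)\leq (1/3+o(1))n^4$.
\end{itemize}
\end{thm}

The main step towards Theorem \ref{thm:main} is a structural statement.

\begin{thm}\label{thm:cut}
Let $k\geq 5$ and let $n$ be sufficiently large. If $G$ is a $k$-connected graph on $n$ vertices with $c(G)\leq n^k\log n$, then there is a set $Y$ of $k$ vertices such that every component of $G-Y$ has fewer than $n/\log n$ vertices.
\end{thm}

We take from Ma and Yang \cite{MY} the principle that each ear of an ear-decomposition yields a new path, which can be recognized from that ear.
It gives the sharp count of paths through the components of $G-Y$.
To find $Y$ we need to recognize a cycle from several independent choices at once.
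For this we partition a depth-first search tree into paths and show that, in a graph with few cycles, each cycle meets very few of them.

Section 2 lists the tools we need. Section 3 studies graphs with few cycles, and Section 4 counts cycles through fans.
Theorem \ref{thm:small} is proved in Section 5.
Section 6 contains the path count, and Section 7 the proofs of Theorems \ref{thm:cut} and \ref{thm:main}.
We close with some open problems.

\section{Preliminaries}
Throughout, $k$ is fixed, $n$ is large, and logarithms have base 2.
We write $\tO(f)$ for a quantity that is at most $f\cdot(\log n)^{C}$, and $\tW(f)$ for one that is at least $f/(\log n)^{C}$, where $C$ depends only on $k$.
For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$.

Our first lemma is a relative form of \cite[Lemma 2.4]{MY}, with the same proof.

\begin{lem}[\cite{MY}]\label{lem:ear}
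Let $F_0\subseteq F$ be 2-connected graphs and let $x,y$ be distinct vertices of $F_0$.
Then $F$ has at least $t(F)-t(F_0)$ paths from $x$ to $y$ that are not contained in $F_0$.
In particular, any two vertices of $F$ are joined by at least $t(F)+1$ paths.
\end{lem}

\begin{proof}
We can build $F$ from $F_0$ by adding $t(F)-t(F_0)$ ears, keeping the graph 2-connected.
Just before an ear is added, the graph has two disjoint paths from its ends to $\{x,y\}$.
With the ear they form an $(x,y)$-path that was not present before.
For the last assertion, take for $F_0$ a cycle through the two vertices.
\end{proof}

Dirac \cite{D} proved that any $k$ vertices of a $k$-connected graph lie on a cycle, for $k\geq 2$. His argument also gives a local version.

\begin{lem}\label{lem:dirac}
Let $S$ be a set of $k\geq 2$ pairwise non-adjacent vertices in a graph $F$.
Suppose that for every set $Z$ of fewer than $k$ vertices, $S\setminus Z$ lies in one component of $F-Z$. Then some cycle contains $S$.
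\end{lem}

\begin{proof}
By Menger's theorem, any two vertices of $S$ lie on a cycle.
Let $C$ be a cycle containing exactly $j$ vertices of $S$, where $2\leq j<k$, and let $v\in S\setminus V(C)$.
Take a largest family of paths from $v$ to $C$ that share only $v$ and meet $C$ only in their ends.
If there are at most $j$ paths, then by Menger's theorem some set $Z\not\ni v$, consisting of one vertex from each, meets all paths from $v$ to $C$.
As $|Z|<k$, the set $Z$ contains all $j$ vertices of $S\cap V(C)$, so these are the ends of the paths.
Thus, however many paths there are, two of them end on the same closed segment of $C$ between consecutive vertices of $S$.
Rerouting that segment through $v$ gives a cycle with more vertices of $S$.
\end{proof}

For $k+1$ vertices there is just one obstruction, found by Watkins and Mesner \cite{WM}; see also \cite{KL}.

\begin{thm}[\cite{WM}]\label{thm:WM}
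Let $k\geq 3$ and let $S$ be a set of $k+1$ vertices in a $k$-connected graph $G$.
If no cycle contains $S$, then there is a set $Y\subseteq V(G)\setminus S$ of $k$ vertices such that the vertices of $S$ lie in distinct components of $G-Y$.
\end{thm}

\begin{lem}\label{lem:unique}
Given vertices $v_1,v_2,v_3$ of a $k$-connected graph $G$, there is at most one set $Y$ of $k$ other vertices such that $v_1,v_2,v_3$ lie in distinct components of $G-Y$.
\end{lem}

\begin{proof}
Let $Y$ and $Y'$ be two such sets. Each $v_i$ is joined to $Y$ by $k$ paths that share only $v_i$.
The three paths ending at $y\in Y$ form a subdivided claw with center $y$, and these $k$ claws share only $v_1,v_2,v_3$.
So $Y'$ has exactly one vertex in each claw. This vertex separates all three ends of the claw, so it is the center.
\end{proof}

An {\it $A$-path} is a path with at least one edge that meets the vertex set $A$ exactly in its ends. We use a theorem of Gallai.

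\begin{thm}[\cite{G}]\label{thm:gallai}
If a graph has no $m+1$ vertex-disjoint $A$-paths, then some set of at most $2m$ vertices meets all $A$-paths.
\end{thm}

A rooted spanning tree $T$ of $G$ is {\it normal} if every edge of $G$ joins a vertex to one of its ancestors. Depth-first search gives such a tree in any connected graph.
A {\it leaf} is a vertex with no children.
Following Sleator and Tarjan \cite{ST}, we select at each other vertex an edge to a child with the most descendants.
The selected edges partition $V(G)$ into {\it heavy paths}, some of which may be single vertices.
Each heavy path contains exactly one leaf, at its lower end.
A path of $T$ starting at the root has at most $\log n$ unselected edges, since the number of descendants at least halves along each of them.

\section{Lemmas on 3-connected graphs with few cycles}
An {\it ear} of a path $P$ in $G$ is a $V(P)$-path of $G-E(P)$.
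The next lemma rests on the familiar fact that a closed ladder has exponentially many cycles.

\begin{lem}\label{lem:manyears}
Let $m$ be large. If a path $P$ in a 3-connected graph $G$ has $m$ vertex-disjoint ears, then $c(G)\geq 2^{\Omega(m^{1/9})}$.
\end{lem}

\begin{proof}
The ends of each ear bound an interval of $P$.
By Dilworth's theorem, there are $m^{1/3}$ pairwise disjoint intervals or $m^{2/3}$ pairwise intersecting ones.
In the second case all their left ends precede all their right ends.
By the Erd\H{o}s--Szekeres theorem, $m^{1/3}$ of these ears are then the rungs of a subdivided ladder whose two sides are subpaths of $P$.

In both cases $G$ contains disjoint cycles $D_1,\dots,D_r$ with $r=\Omega(m^{1/3})$, and disjoint paths $J_1,\dots,J_{r-1}$, where $J_i$ joins $D_i$ to $D_{i+1}$ and otherwise avoids the cycles.
In the first case $D_i$ is an ear together with its interval. In the second it is the cycle of the ladder through rungs $2i-1$ and $2i$.
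Let $W_i$ consist of $V(D_i)$ and, if $i<r$, the interior of $J_i$. Put $W=\bigcup_i W_i$ and $s=\lceil r^{1/3}\rceil$.

Suppose that some path with no interior vertex in $W$ joins $W_i$ to $W_j$, where $j-i>s$.
We can close it to a cycle by passing each of $D_{i+1},\dots,D_{j-1}$ on either side. This gives at least $2^s$ cycles.

So assume there is no such path. Take $a\in W_1$, $b\in W_r$ and three internally disjoint $(a,b)$-paths $Q_1,Q_2,Q_3$.
From $W_2,\dots,W_{r-1}$ form $\lfloor (r-2)/s\rfloor$ disjoint groups of $s$ consecutive sets.
Each group induces a connected subgraph which, by our assumption, meets all of $Q_1,Q_2,Q_3$.
It therefore contains a {\it rung}: a path that joins two of the $Q_i$ and otherwise avoids all three.
We may assume that a third of these rungs join $Q_1$ to $Q_2$.
By the Erd\H{o}s--Szekeres theorem, $u=\Omega(r^{1/3})$ of them have their ends on $Q_2$ in the same order as on $Q_1$, or in the opposite order.

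Choose an odd number of these $u$ rungs. Start from $a$ along $Q_1$ and cross the chosen rungs in turn, moving between them alternately along $Q_2$ and $Q_1$. We finish on $Q_2$.
If the orders agree, continue to $b$ and return along $Q_3$. If they are opposite, return to $a$ along $Q_2$.
This gives $2^{u-1}$ distinct cycles.
\end{proof}

For the rest of this section and in Section 4, let $k\geq 3$ and let $G$ be a $k$-connected graph on $n$ vertices with
\begin{equation}\label{eq:few}
c(G)\leq n^{k+1}.
\end{equation}
Fix a normal spanning tree $T$ of $G$ and its heavy paths.
By Lemma \ref{lem:manyears}, no path has more than $O(\log^9 n)$ disjoint ears. So Theorem \ref{thm:gallai} gives the following.

\begin{lem}\label{lem:hit}
For every path $P$ of $G$, some set of $\tO(1)$ vertices meets all ears of $P$.\qed
\end{lem}

\begin{lem}\label{lem:meet}
Every path or cycle of $G$ has $\tO(1)$ edges that belong to no heavy path. In particular, it meets $\tO(1)$ heavy paths.
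\end{lem}

\begin{proof}
It suffices to consider a path $P$. Let $X$ be the set given by Lemma \ref{lem:hit}.
We show that $P$ has at most $4|X|$ edges outside $T$. The lemma follows, because each path in $T$ has at most $2\log n$ unselected edges.

At most $2|X|$ edges of $P$ have an end in $X$. Let $uv$ be any other edge of $P$ outside $T$, where $u$ is an ancestor of $v$.
The $(u,v)$-path in $T$ is not a subpath of $P$, so it contains an ear of $P$ and hence meets $X$.
Thus the component $K$ of $T-X$ containing $u$ contains the parent of a vertex of $X$. There are at most $|X|$ such components.

Since $K$ contains no ear of $P$, the path in $K$ between any two vertices of $P$ is a subpath of $P$.
So $K\cap P$ is a single subpath of $P$, and at most two edges of $P$ outside $T$ have an end in $K$.
This accounts for at most $2|X|$ further edges.
\end{proof}

\section{Counting cycles through fans}
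A {\it fan} on a heavy path $P$ consists of a subpath $P'\subseteq P$ and a set $H$ of $k-2$ vertices outside $P'$, called the {\it hubs}.
Its {\it size} is the number of vertices of $P'$ adjacent to all the hubs.
Every heavy path carries a fan of size at least 1.
We show that many large fans give many cycles, and then that a lack of leaves forces large fans.
The first step is a rerouting lemma for arbitrary graphs.

\begin{lem}\label{lem:reroute}
Let $g_1,\dots,g_k$ be pairwise non-adjacent vertices of a graph $F$.
Suppose that the neighborhood of each $g_i$ consists of a set $H_i$ of $k-2$ vertices and two {\em poles}, each of which is adjacent to all of $H_i$.
If some cycle contains $g_1,\dots,g_k$, then some such cycle has at most four edges that join a vertex $g_i$ to one of its poles.
\end{lem}

\begin{proof}
Call these edges {\it pole edges}, and let $C$ be a cycle through all the $g_i$ with the fewest pole edges.
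Orient $C$ and relabel so that $g_1,\dots,g_k$ occur in this order, with indices modulo $k$.
Let the {\it arc} $A_i$ be the component of $C-\{g_1,\dots,g_k\}$ that follows $g_i$.
Let $I$ be the set of $i$ for which $C$ leaves $g_i$ by a pole edge, and $J$ the set of $i$ for which $C$ enters $g_i$ by a pole edge.

\begin{claim}\label{cl:arcs}
If $i\in I$, then the vertices of $H_i$ lie on $k-2$ distinct arcs, none of which is $A_i$. If $i\in J$, the same holds with $A_{i-1}$ in place of $A_i$.
\end{claim}

\begin{proof}
By symmetry let $i\in I$, and let $p$ be the pole following $g_i$.
If some $h\in H_i$ is not on $C$, replace the edge $g_ip$ by $g_ihp$.
If some $h\in H_i$ is on $A_i$, replace the segment from $g_i$ to $h$ by the edge $g_ih$.
If $h,h'\in H_i$ lie in this order on another arc, delete $g_ip$ and the segment between $h$ and $h'$, and add $g_ih$ and $ph'$.
Each change gives a cycle through $g_1,\dots,g_k$ with fewer pole edges, which is impossible.
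\end{proof}

Thus for $i\in I\cup J$ exactly two arcs miss $H_i$. If $i\in I\cap J$, they are $A_{i-1}$ and $A_i$.
Otherwise exactly one of $A_{i-1},A_i$ misses $H_i$, and we denote the other arc missing $H_i$ by $Z_i$.

Consider a pair $(a,b)$ with $a\in I$ and $b\in (I\cup J)\setminus\{a,a+1\}$.
Suppose there are $h\in H_a\cap V(A_{b-1})$ and $h'\in H_b\cap V(A_a)$.
Go from $g_a$ to $h$, then backwards along $C$ to $h'$, then to $g_b$, and forwards along $C$ to $g_a$.
This cycle contains every $g_i$ and has fewer pole edges than $C$, a contradiction.
Since $A_{b-1}\notin\{A_{a-1},A_a\}$ and $A_a\notin\{A_{b-1},A_b\}$, we conclude that
$$a\notin J \text{ and } Z_a=A_{b-1},\qquad\text{or}\qquad b\notin I\cap J\text{ and } Z_b=A_a.$$

Put $u=|I\cup J|$ and $d=|I\cap J|$. There are at least $|I|(u-2)$ pairs $(a,b)$.
The first alternative holds for at most $|I|-d$ of them, and the second for at most $u-d$. Hence
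$$|I|(u-3)+2d\leq u.$$
Suppose that the number $|I|+|J|=u+d$ of pole edges is at least 5. Choosing the orientation suitably, we have $u\geq |I|\geq 3$.
Then $3(u-3)+2d\leq u$, that is, $2(u+d)\leq 9$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:fans}
If each of $N$ heavy paths carries a fan of size at least $L$, then $c(G)=\tW(N^kL^{2k-4})$.
\end{lem}

\begin{proof}
Fix one such fan on each of the $N$ paths, and choose $k$ of these fans, with repetition allowed.
We show that $\tW(L^{2k-4})$ cycles meet all the chosen heavy paths.
This suffices, since by Lemma \ref{lem:meet} a cycle is counted for only $\tO(1)$ of the $N^k$ choices.
Dirac's theorem gives one such cycle, so we may assume that $L$ exceeds any fixed power of $\log n$ needed below.

Let the $i$th fan have path $P_i$ and hub set $H_i$, and let $S_i$ be the set of vertices of $P_i$ adjacent to all of $H_i$.
We may assume that both ends of $P_i$ are in $S_i$. Call the edges between $S_i$ and $H_i$ {\it spokes}.
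Choose $k$ {\it anchors} in each $S_i$, including the ends of $P_i$.
Between every two anchors fix $k$ internally disjoint paths of $G$, called {\it links}.
Let $G^*$ be the union of the links, the paths $P_i$ and the spokes.

\begin{claim}\label{cl:conn}
If $|Z|<k$, then $(S_1\cup\dots\cup S_k)\setminus Z$ lies in one component of $G^*-Z$.
\end{claim}

\begin{proof}
The anchors outside $Z$ lie in one component. Let $v\in S_i\setminus Z$.
If some vertex of $H_i$ is not in $Z$, it joins $v$ to an anchor of $S_i$ outside $Z$.
Otherwise $Z$ has at most one vertex on $P_i$, so $v$ is joined in $P_i-Z$ to an end of $P_i$.
\end{proof}

Call a vertex {\it busy} if it lies in some $H_i$, or is an end of an edge that is in a link but in no heavy path.
By Lemma \ref{lem:meet} there are $\tO(1)$ busy vertices.
So we can choose pairwise disjoint subpaths $Q_i\subseteq P_i$ with no busy vertices, each having both ends in $S_i$ and containing exactly $m$ vertices of $S_i$, where $m=\tW(L)$ and $m\geq 4k$.
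In $G^*$, the only edges at an interior vertex of $Q_i$ are its two edges of $Q_i$ and, if it belongs to $S_i$, its spokes to $H_i$.
Let $F$ be obtained from $G^*$ by suppressing the vertices of $Q_i$ outside $S_i$, for every $i$. Now each $Q_i$ has $m$ vertices.

Let $g_i$ be the second vertex of $Q_i$, with its two neighbors on $Q_i$ as poles.
By Claim \ref{cl:conn} and Lemma \ref{lem:dirac}, some cycle of $F$ contains $g_1,\dots,g_k$.
By Lemma \ref{lem:reroute}, some such cycle $C$ uses at least $2k-4$ spokes at these vertices.
Let $e_i$ be the number of spokes of $C$ at interior vertices of $Q_i$. Then $e_i\leq 2k-4$ and $\sum_i e_i\geq 2k-4$.

We now slide these spokes along $Q_i$.
List the first edge of $Q_i$ if it is in $C$, then the $e_i$ spokes in their order along $Q_i$, and then the last edge of $Q_i$ if it is in $C$.
Two spokes at one vertex may be listed in either order.
The cycle $C$ joins the listed edges in consecutive pairs by disjoint, possibly trivial, subpaths of $Q_i$.
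Choose any $e_i$ distinct interior vertices of $Q_i$ and move the spokes to them, keeping their order and their hubs.
Then join the same pairs along $Q_i$.

Doing this for every $i$ gives a cycle that meets all the $Q_i$, and different choices give different cycles.
Their number is $\prod_i\binom{m-2}{e_i}=\Omega(m^{2k-4})$, as required.
\end{proof}

\begin{lem}\label{lem:find}
Let $D\subseteq V(G)$ be nonempty with $|N(D)|\leq k$, and suppose that $D$ contains $\lambda$ leaves of $T$.
Then there are integers $N,L\geq 1$ with
$$N\leq \lambda+k\qquad\text{and}\qquad NL=\tW(|D|)$$
such that each of some $N$ heavy paths carries a fan of size at least $L$.
\end{lem}

\begin{proof}
A heavy path that meets $D$ either meets $N(D)$ or lies in $D$, together with its leaf. So at most $\lambda+k$ heavy paths meet $D$.
For such a path $P$, let $P^+$ be the path of $T$ from the root to the leaf of $P$.
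By Lemma \ref{lem:hit}, there is a set $X_P\supseteq N(D)$ of $\tO(1)$ vertices that meets all ears of $P^+$.
Call $v\in V(P)\cap D$ {\it good} if $v\notin X_P$ and every neighbor of $v$ outside $X_P$ is next to $v$ on $P^+$. Call it {\it bad} otherwise.

Let $v\notin X_P$ be a bad vertex of $P$, with a neighbor $w\notin X_P$ that is not next to $v$ on $P^+$.
Then $w$ is not on $P^+$, since otherwise $vw$ would be an ear avoiding $X_P$. As $T$ is normal, $w$ is a descendant of $v$.
Let $K$ be the component of $T-X_P-V(P^+)$ containing $w$. Its vertices are descendants of $v$, and they lie in $D$ because $N(D)\subseteq X_P$.
No vertex of $P^+-X_P$ other than $v$ has a neighbor in $K$, as this would give an ear avoiding $X_P$.
So different vertices $v$ give different components $K$.
A deepest vertex of $K$ is either a leaf of $T$ or the parent of a vertex of $X_P$.

Hence $P$ has at most $2|X_P|+\lambda_P$ bad vertices, where $\lambda_P$ counts the leaves in $D$ that descend from the top vertex of $P$.
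Each leaf is counted for at most $1+\log n$ paths $P$. So $D$ has $\tO(\lambda+1)$ bad vertices.
If at least half of $D$ is bad, we take $L=1$ and $N=\max\{\lambda,1\}$.

Suppose then that half of $D$ is good. Every good vertex of $P$ has at least $k-2$ neighbors in $X_P$.
There are $\tO(1)$ sets $H\subseteq X_P$ of size $k-2$, and each $P-H$ has at most $k-1$ components.
So if $P$ has $\gamma_P$ good vertices, it carries a fan of size $\tW(\gamma_P)$.
These sizes sum to $\tW(|D|)$. Grouping them between consecutive powers of 2 and taking the group with the largest sum gives $N$ and $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}
We begin with (b). Join two new vertices to all vertices of $C_{n-2}$. The resulting graph is 4-connected.
All but $O(n^3)$ of its cycles consist of the two new vertices and two disjoint nontrivial subpaths of $C_{n-2}$.
There are $2\binom{n-2}{4}$ pairs of such subpaths, and each pair gives four cycles. This proves the upper bound.

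For the lower bound, let $G$ be 4-connected. We may assume \eqref{eq:few}.
Lemma \ref{lem:find} with $D=V(G)$ and Lemma \ref{lem:fans} give $c(G)=\tW(N^4L^4)=\tW(n^4)$.

We turn to (a). The wheel has $2\binom{n-1}{2}+1=n^2-3n+3$ cycles. Let $G$ be a 3-connected graph with at most this many.
The same two lemmas give $NL=\tW(n)$ and $N^3L^2=\tO(n^2)$. Hence $N=\tO(1)$ and $L=\tW(n)$, so some vertex $h$ has degree $d=\tW(n)$.

We finish as in the case of a high-degree vertex in \cite[Section 6]{MY}.
The graph $F=G-h$ is 2-connected, and at least $n-1-d$ of its vertices have degree at least 3 in $F$. So $t(F)\geq 1+(n-1-d)/2$.
By Lemma \ref{lem:ear},
$$c(G)\geq \binom d2\,(t(F)+1).$$
If $d<0.9n$, the right side is $\tW(n^3)$. If $d\geq 0.9n$ and $t(F)\geq 2$, it exceeds $1.2n^2$. Both are impossible.
So $t(F)=1$, which means that $F$ is a cycle and $G$ is a wheel.
\qed

\section{Counting paths via ear-decompositions}
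Let $G$ be $k$-connected, let $Y$ be a set of $k$ vertices, and let $D$ be a component of $G-Y$.
For distinct $y,y'\in Y$, let $p_D(y,y')$ be the number of $(y,y')$-paths whose interior is nonempty and lies in $D$.
Let $g(D)$ be the geometric mean of these $\binom k2$ numbers.
If $D$ is a single vertex, then it is adjacent to all of $Y$ and $g(D)=1$.
Every other component gives more paths per vertex.

\begin{lem}\label{lem:mean}
If $k\geq 5$ and $D$ has $a\geq 2$ vertices, then $g(D)\geq 1.01a$.
\end{lem}

\begin{proof}
Put $t=t(D)$, and let $d_y$ be the number of neighbors of $y\in Y$ in $D$. Then $1\leq d_y\leq a$.

\begin{claim}\label{cl:paths}
$p_D(y,y')\geq d_yd_{y'}+t$ for all distinct $y,y'\in Y$.
\end{claim}

\begin{proof}
Let $F$ consist of $D$, the edges from $y$ and $y'$ to $D$, and an edge $yy'$.
Every vertex of $D$ is joined to $Y$ by $k$ paths that share only that vertex. So it lies on a cycle of $F$ through $yy'$, and $F$ is 2-connected.

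Fix a spanning tree of $D$. Each choice of a neighbor of $y$ and a neighbor of $y'$ in $D$ gives one $(y,y')$-path through this tree.
Let $F_0$ be the union of these $d_yd_{y'}$ paths and the edge $yy'$.
Then $F_0$ is 2-connected, $t(F_0)=d_y+d_{y'}-1$, and $t(F)=t(F_0)+t$. Lemma \ref{lem:ear} gives $t$ further paths.
\end{proof}

Since $(d_y-1)(d_{y'}-1)\geq 0$, we have $(d_yd_{y'}+t)(1+t)\geq (d_y+t)(d_{y'}+t)$. So Claim \ref{cl:paths} gives
\begin{equation}\label{eq:gm}
g(D)\geq (1+t)\prod_{y\in Y}\Big(\frac{d_y+t}{1+t}\Big)^{2/k}.
\end{equation}
Put $\rho=\frac{a+t}{1+t}$ and $\tau=\frac{t}{a-1}$. The concavity of the logarithm gives
$$\frac{d_y+t}{1+t}\geq \rho^{(d_y-1)/(a-1)}.$$
Summing the degrees in $D$ gives $2(t+a-1)+\sum_y d_y\geq ka$, that is, $\sum_y(d_y-1)\geq (a-1)(k-2-2\tau)$.
For $k\geq 5$ we have $\frac2k(k-2-2\tau)\geq \theta:=\frac{6-4\tau}{5}$. Therefore
$$g(D)\geq (1+t)\rho^{\theta}.$$

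If $\tau\leq 1/4$, then $\theta\geq 1$, and Bernoulli's inequality yields
$$g(D)\geq 1+t+\theta(a-1)\geq a+\tfrac15(a-1)\geq 1.1a.$$
If $\tau\geq 3/2$, then \eqref{eq:gm} gives $g(D)\geq 1+t\geq 1.25a$.

In the remaining case $0<\theta<1$. Bounding the weighted geometric mean by the harmonic mean, we get
$$g(D)\geq (1+t)^{1-\theta}(a+t)^{\theta}\geq \frac{5(1+t)(a+t)}{9t+6-a}=a+\frac{(a-2t)^2+t^2+5t-a}{9t+6-a}.$$
Here $4t>a-1$, so $5t\geq a$. Also $(a-2t)^2+t^2\geq a^2/5$ and $0<9t+6-a<12.5a$.
Hence $g(D)\geq a+a/62.5\geq 1.01a$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cut} and \ref{thm:main}}

{\noindent\bf Proof of Theorem \ref{thm:cut}.}
Since \eqref{eq:few} holds, we may use the tree $T$ and the lemmas of Sections 3 and 4.
Write $\lambda(D)$ for the number of leaves of $T$ in $D$.

\begin{claim}\label{cl:leaves}
If $|N(D)|\leq k$ and $|D|\geq n/\log n$, then $\lambda(D)=\tW(n)$.
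\end{claim}

\begin{proof}
Take $N$ and $L$ from Lemma \ref{lem:find}, so that $NL=\tW(n)$. By Lemma \ref{lem:fans},
$$n^k\log n\geq c(G)=\tW\big((NL)^kL^{k-4}\big)=\tW(n^kL^{k-4}).$$
As $k\geq 5$, this forces $L=\tO(1)$. So $\lambda(D)+k\geq N=\tW(n)$.
\end{proof}

In particular, $T$ has $\ell=\tW(n)$ leaves.
Call an ordered $(k+1)$-tuple of leaves {\it cyclic} if some cycle contains all its entries.
By Dirac's theorem, a tuple with a repeated entry is cyclic.
By Lemma \ref{lem:meet}, every cycle contains $\tO(1)$ leaves, so there are $\tO(n^k)$ cyclic tuples.
Hence there are leaves $v_1,v_2,v_3$ such that only $\tO(n^{k-3})$ tuples $(v_1,v_2,v_3,v_4,\dots,v_{k+1})$ are cyclic.

There are $\ell^{k-2}=\tW(n^{k-2})$ tuples beginning with $v_1,v_2,v_3$, so some of them are not cyclic.
For each of these, Theorem \ref{thm:WM} gives a set $Y$ of $k$ vertices such that its entries lie in distinct components of $G-Y$.
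By Lemma \ref{lem:unique}, it is always the same set $Y$.

Let $D$ be the vertex set of a component of $G-Y$. Every such tuple with $v_4,v_5\in D$ must be cyclic.
Thus $\lambda(D)^2\ell^{k-4}=\tO(n^{k-3})$, and so $\lambda(D)=\tO(\sqrt n)$.
Now Claim \ref{cl:leaves} shows that $|D|<n/\log n$.
\qed

\bigskip

{\noindent\bf Proof of Theorem \ref{thm:main}.}
Put $f(x)=\sum_{j=2}^k\binom kj\binom xj\frac{j!(j-1)!}{2}$. Counting the cycles of each length $2j$ gives $c(K_{k,x})=f(x)$.
This is a polynomial of degree $k$ with leading coefficient $(k-1)!/2$.

Let $G$ be a $k$-connected graph on $n$ vertices with $c(G)\leq f(n-k)$, and take $Y$ from Theorem \ref{thm:cut}.
Suppose that $s$ components of $G-Y$ are single vertices, and that the other components have $r$ vertices in total. So $s+r=n-k$.
Put $w(D)=1$ if the component $D$ is a single vertex, and $w(D)=1.01|V(D)|$ otherwise. By Lemma \ref{lem:mean}, $g(D)\geq w(D)$.

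Fix distinct components $D_1,\dots,D_k$ in this order.
For each ordering $y_1,\dots,y_k$ of $Y$, with $y_{k+1}=y_1$, we get a cycle by choosing for every $i$ a $(y_i,y_{i+1})$-path through $D_i$.
As the ordering varies, each pair $\{y_i,y_{i+1}\}$ runs equally often through all pairs in $Y$. So the AM--GM inequality gives
$$\sum_{y_1,\dots,y_k}\ \prod_{i=1}^k p_{D_i}(y_i,y_{i+1})\geq k!\prod_{i=1}^k g(D_i).$$
As the tuple of components also varies, each resulting cycle arises exactly $2k$ times.
Hence any family $\mathcal D$ of ordered $k$-tuples of distinct components gives at least
\begin{equation}\label{eq:count}
\frac{(k-1)!}{2}\sum_{(D_1,\dots,D_k)\in\mathcal D}\ \prod_{i=1}^k w(D_i)
\end{equation}
distinct cycles.

First let $\mathcal D$ consist of all such tuples. The weights sum to $n-k+0.01r$, and each is $o(n)$. So \eqref{eq:count} gives
$$c(G)\geq (1-o(1))\frac{(k-1)!}{2}(n+0.01r)^k.$$
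Since $c(G)\leq f(n-k)$, we get $r=o(n)$ and $s=(1-o(1))n$.

Suppose that $r>0$. Now let $\mathcal D$ consist of the tuples in which exactly one component is not a single vertex.
None of the resulting cycles lies in the copy of $K_{k,s}$ formed by $Y$ and the single vertices. So \eqref{eq:count} gives
$$c(G)\geq f(s)+(1.01-o(1))\frac{k!}{2}\,r\,n^{k-1}.$$
On the other hand, by the mean value theorem,
$$f(n-k)=f(s+r)=f(s)+(1+o(1))\frac{k!}{2}\,r\,n^{k-1}.$$
Thus $c(G)>f(n-k)$, a contradiction.

So $r=0$, and $G$ consists of $K_{k,n-k}$ and possibly some edges inside $Y$.
Any such edge would create an additional cycle. Therefore $G=K_{k,n-k}$.
\qed

\section{Concluding remarks}
We have determined $c_k(n)$ and the extremal graph for large $n$ and every $k\geq 3$ except $k=4$.
The exception arises because the two competing exponents, $k$ and $2k-4$, coincide there.
Lemma \ref{lem:fans} then gains nothing from large fans, and our proof loses a polylogarithmic factor.

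\begin{prob}
Is it true for large $n$ that the graph obtained by joining two new vertices to all vertices of $C_{n-2}$ has the fewest cycles among 4-connected graphs on $n$ vertices?
\end{prob}

Our argument needs $n$ to be very large in terms of $k$, and it would be interesting to know the true range of Theorem \ref{thm:main}.

One can also prescribe the parity of the cycles.
Adding an edge to the smaller side of $K_{k,n-k}$ gives a $k$-connected non-bipartite graph with $\Theta(n^{k-1})$ odd cycles.
For $k=3$ this order is optimal, by the theorem of Ma and Yang \cite{MY}.

\begin{prob}
For $k\geq 4$, does every $k$-connected non-bipartite graph on $n$ vertices have $\Omega(n^{k-1})$ odd cycles?
\end{prob}

\end{document}
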